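# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR SEQUENTIAL MONTE CARLO METHODS

Claude

*Autonomous unpublished manuscript*

The estimates computed by a particle filter are asymptotically normal as the number of particles grows. We give a short proof of this fact in the general setting of Chopin [*Ann. Statist.* **32** (2004) 2385–2411], assuming only that the asymptotic variance is finite. The idea is to state the law of large numbers for test functions that vary with the number of particles and converge in $L^1$. One exact formula for a characteristic function then carries both this law and the central limit theorem from each generation to the next. The proof needs no truncation, no Lindeberg or Liapunov condition, and no limit theorem for triangular arrays or martingales. A variant covers residual resampling, under a known condition on the weights that cannot be omitted.

**1. Introduction.** A particle filter approximates a sequence of distributions $(\pi_t)$ by a population of $H$ simulated points, which are repeatedly moved, weighted and resampled. Resampling makes the points dependent, so the classical limit theorems do not apply directly. The error of an estimate, multiplied by $H^{1/2}$, nevertheless has a Gaussian limit, whose variance is the usual basis for comparing algorithms.

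This result goes back to Del Moral and Guionnet (1999), and two methods of proof are now standard. The first represents the error through a martingale; see Del Moral [(2004), Chapter 9]. By this route Chan and Lai (2013) obtain the theorem for hidden Markov models as soon as the asymptotic variance is finite.

The second method, due to Chopin (2004) and Künsch (2005), is an induction on time. One conditions on the previous generation, applies a central limit theorem for triangular arrays, and combines the old and new errors through characteristic functions. Cappé, Moulines and Rydén [(2005), Chapter 9] and Douc and Moulines (2008) carry this out under second moment conditions, after developing conditional limit theorems for arrays. Chopin and Papaspiliopoulos [(2020), Chapter 11] give a textbook version for bounded weights and test functions. Rohrbach and Jack (2022) show that the almost sure law of large numbers invoked by Chopin (2004) can fail, and they reprove his theorem with the conditional limit theorems just mentioned.

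The proofs we know of for unbounded weights and test functions thus have three components: a law of large numbers for the particles, a general central limit theorem for arrays or martingales, and a verification of its hypotheses. We replace all three by one lemma, whose proof consists of an identity and two applications of dominated convergence.

Several ingredients are borrowed. The induction and the conditioning are those of Chopin and Künsch. The limit $(1+z/H)^H\to e^z$ is used as in the classical Fourier proofs for i.i.d. variables. A law of large numbers for bounded test functions that depend on a converging parameter appears in the analysis of adaptive algorithms by Beskos, Jasra, Kantas and Thiery (2016). What we believe to be new is the observation that, once $L^1$-convergent test functions are put in the inductive hypothesis, the classical computation closes the whole induction by itself. We claim no novelty for the theorems.

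Section 2 describes the algorithm, states the results and relates them to the original statements. The Appendix contains the proofs; that of the main theorem is Section A.1.

## 2. Asymptotic normality of particle estimates.

2.1. *The algorithm.* We write $\mu(f)=\int f\,d\mu$ and, for a Markov kernel $k$, $kf(x)=\int k(x,dy)f(y)$ and $(\mu k)(f)=\mu(kf)$.

For $t\ge0$, let $\pi_t$ be a probability measure on a measurable space $\Theta_t$. Let $\tilde\pi_0$ be a probability measure on $\Theta_0$. For $t\geq1$, let $k_t$ be a Markov kernel from $\Theta_{t-1}$ to $\Theta_t$, and put $\tilde\pi_t=\pi_{t-1}k_t$. We assume that $\pi_t$ has a density $v_t:\Theta_t\to[0,\infty)$ with respect to $\tilde\pi_t$. Iteration $t$ has three steps.

1. Mutation: Draw $\theta_t^{(j,H)}\sim k_t(\hat\theta_{t-1}^{(j,H)},\cdot)$, $j\le H$, independently given the past. At $t=0$, draw independently from $\tilde\pi_0$. Let $\tilde\pi_t^H$ be the empirical measure of these points.

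2. Correction: Give $\theta_t^{(j,H)}$ the normalized weight $\rho_j\propto v_t(\theta_t^{(j,H)})$. This defines the random probability measure
$$\pi_t^H(\varphi)=\sum_{j=1}^H\rho_j\,\varphi(\theta_t^{(j,H)})=\frac{\tilde\pi_t^H(v_t\varphi)}{\tilde\pi_t^H(v_t)}.$$

3. Selection: Resample to obtain points $\hat\theta_t^{(j,H)}$, $j\le H$, with empirical measure $\hat\pi_t^H$.

*Multinomial* resampling makes $H$ independent draws from $\pi_t^H$. *Residual* resampling keeps $\lfloor H\rho_j\rfloor$ copies of the $j$th point. It fills the remaining places by independent draws with probabilities proportional to $r(H\rho_j)$, where $r(x)=x-\lfloor x\rfloor$.

If all the weights vanish, we set $\pi_t^H=\pi_t$ and select by independent draws from it. The proofs show that this event has probability tending to zero, so any other convention gives the same limits.

By induction along the three steps, a null set of $\tilde\pi_t$ almost surely receives no mass from $\tilde\pi_t^H$, and a null set of $\pi_t$ receives none from $\pi_t^H$ or $\hat\pi_t^H$. Each of these random measures is finitely supported or equal to its target. It may therefore be applied, almost surely, to any function that is integrable for the target, even one defined only almost everywhere.

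2.2. *The theorems.* For real $\psi\in L^1(\tilde\pi_t)$ and $\varphi\in L^1(\pi_t)$, the recursions of Chopin (2004) define variances in $[0,\infty]$. They start from $\widetilde V_0(\psi)=\operatorname{Var}_{\tilde\pi_0}(\psi)$ and read

$$\widetilde V_t(\psi)=\widehat V_{t-1}(k_t\psi)+\pi_{t-1}\{\operatorname{Var}_{k_t}(\psi)\},\tag{1}$$

$$V_t(\varphi)=\widetilde V_t[v_t\{\varphi-\pi_t(\varphi)\}],\tag{2}$$

$$\widehat V_t(\varphi)=V_t(\varphi)+\operatorname{Var}_{\pi_t}(\varphi),\tag{3}$$

where $\operatorname{Var}_{k_t}(\psi)=k_t(\psi^2)-(k_t\psi)^2$. By the law of total variance, they combine into

$$V_t(\varphi)=V_{t-1}(k_t\psi)+\tilde\pi_t(\psi^2),\qquad \psi=v_t\{\varphi-\pi_t(\varphi)\},\tag{4}$$

where the first term is zero when $t=0$. This $\psi$ satisfies $\tilde\pi_t(\psi)=0$, and hence $\pi_{t-1}(k_t\psi)=0$.

Iterating (4) expresses $V_t(\varphi)$ as a sum of squared $L^2$ norms of linear images of $\varphi$. Thus $V_t$ is finite on a vector space and is a quadratic form there, and the same holds for $\widehat V_t$. For $\varphi$ with values in $\mathbb R^d$, we call $V_t(\varphi)$ finite if it is finite for each coordinate. The recursions, read with covariance matrices, then give the symmetric matrix for which $a'V_t(\varphi)a=V_t(a'\varphi)$, $a\in\mathbb R^d$. The same convention applies to $\widehat V_t$.

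THEOREM 1. *Consider the algorithm with multinomial resampling, and let $\varphi:\Theta_t\to\mathbb R^d$ be $\pi_t$-integrable. If $V_t(\varphi)$ is finite, then, as $H\to\infty$,*

$$H^{1/2}\{\pi_t^H(\varphi)-\pi_t(\varphi)\}\xrightarrow{\mathcal D}\mathcal N\{0,V_t(\varphi)\}.\tag{5}$$

*If $\widehat V_t(\varphi)$ is finite, then*

$$H^{1/2}\{\hat\pi_t^H(\varphi)-\pi_t(\varphi)\}\xrightarrow{\mathcal D}\mathcal N\{0,\widehat V_t(\varphi)\}.\tag{6}$$

For residual resampling, define $\widetilde V_t^r$, $V_t^r$ and $\widehat V_t^r$ by the same recursions, with $\operatorname{Var}_{\pi_t}(\varphi)$ in (3) replaced by

$$R_t(\varphi)=\lambda_t(\varphi\varphi')-\frac{\lambda_t(\varphi)\lambda_t(\varphi)'}{\lambda_t(1)},\qquad\lambda_t(g)=\tilde\pi_t\{r(v_t)g\}.$$

THEOREM 2. *Consider the algorithm with residual resampling. Suppose that*

$$\tilde\pi_s(v_s\in\{1,2,\ldots\})=0\tag{7}$$

*for every selection step $s$ performed before the estimate is computed. If $V_t(\varphi)$ is finite, then* (5) *holds with limiting variance $V_t^r(\varphi)$. If $\widehat V_t(\varphi)$ is finite, then* (6) *holds with limiting variance $\widehat V_t^r(\varphi)$.*

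2.3. *Relation to the original statements.* Theorem 1 of Chopin (2004) concerns recursively defined vector spaces $\Phi_t$. The space $\Phi_0$ consists of the $\varphi$ with $v_0\varphi\in L^2(\tilde\pi_0)$. For $t\ge1$, $\varphi\in\Phi_t$ means that $v_t\varphi\in L^{2+\delta}(\tilde\pi_t)$ for some $\delta>0$ and that $k_t(v_t\varphi)\in\Phi_{t-1}$. The constants are assumed to belong to every $\Phi_t$.

These hypotheses imply that $V_t(\varphi)$ is finite. Indeed, if $\varphi\in\Phi_t$, then $\varphi$ is $\pi_t$-integrable and $\varphi-\pi_t(\varphi)\in\Phi_t$. The function $\psi$ of (4) therefore lies in $L^2(\tilde\pi_t)$ and, for $t\geq 1$, satisfies $k_t\psi\in\Phi_{t-1}$. Finiteness follows from (4) by induction. By (3), $\widehat V_t(\varphi)$ is then finite exactly when $\varphi\in L^2(\pi_t)$.

The printed claim that both variances are always finite needs two corrections.

First, $\Phi_0$ is printed without the factor $v_0$, which we have restored. Without it, $V_0(\varphi)$ can be infinite: take $\tilde\pi_0$ uniform on $(0,1)$, $v_0(\theta)=1/(2\sqrt\theta)$ and $\varphi(\theta)=\theta$.

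Second, $\varphi\in\Phi_t$ does not imply $\varphi\in L^2(\pi_t)$, a requirement that Rohrbach and Jack (2022) include in their version. Take $v_0=1$, $k_1(\theta,\cdot)$ uniform on $(0,1)$, $v_1(\theta)=2\theta$ and $\varphi(\theta)=1/\theta$. Then $v_1$ and $v_1\varphi$ are bounded, but $\widehat V_1(\varphi)=\infty$.

However the spaces are read, Theorem 1 above covers every case of the original theorem in which the asserted Gaussian limit is defined.

Condition (7) is absent from Theorem 2 of Chopin (2004). The need for it was pointed out by Douc, Cappé and Moulines (2005) and Douc and Moulines (2008). Section A.3 gives a small example in which the conclusion fails without it.

2.4. *Why the proof is short.* The characteristic function of an average of $H$ conditionally i.i.d. variables $g(X_j)$ is determined by the integral of $H(e^{iug/H}-1)$ against their common random law. This integrand changes with $H$, so a law of large numbers for fixed test functions does not apply to it directly. It does, however, converge in $L^1$, and it still does so when $g$ is replaced by an $L^1$-convergent sequence. A law of large numbers for such sequences therefore reproduces itself from one generation to the next.

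At the scale $H^{-1/2}$, the nonlinear part of the integrand is again an $L^1$-convergent sequence, so the same hypothesis gives the central limit theorem. The only outside tools are dominated convergence and the basic facts about convergence in distribution: Lévy's continuity theorem, continuous mapping, Slutsky's lemma and the Cramér–Wold device. Even the limit theorems for i.i.d. variables are not assumed, since they come out as the case $t=0$.

## APPENDIX

**A.1. Proof of Theorem 1.** Let $\mu$ be a probability measure, and let $\mu^H$ be random probability measures such that each $g\in L^1(\mu)$ is almost surely $\mu^H$-integrable. We say that $\mu^H$ *tracks* $\mu$ if

$$\mu^H(g_H)\xrightarrow{P}\mu(g)\qquad\text{for every nonrandom sequence } g_H\to g\text{ in }L^1(\mu).$$

The property extends to complex functions by taking real and imaginary parts.

LEMMA A.1 (Sampling). *Let $\mu^H$ track $\mu$. Let $\nu^H$ be the empirical measure of $H$ points which, given some sigma-field, are independent with common law $\mu^H$. Then:*

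(i) *$\nu^H$ tracks $\mu$.*

(ii) *If $f\in L^2(\mu)$ is real and $H^{1/2}\mu^H(f)\xrightarrow{\mathcal D}\mathcal N(0,V)$, then $H^{1/2}\nu^H(f)\xrightarrow{\mathcal D}\mathcal N\{0,V+\mu(f^2)\}$.*

PROOF. For real functions $F_H$ and $u\in\mathbb R$, conditional independence gives

$$\mathbb E\,e^{iu\nu^H(F_H)}=\mathbb E\{(1+z_H/H)^H\},\qquad z_H=\mu^H\{H(e^{iuF_H/H}-1)\}.$$

We have $|1+z_H/H|=|\mu^H(e^{iuF_H/H})|\le1$, and $(1+z/H)^H\to e^z$ uniformly on compact subsets of $\mathbb C$. Consequently,

$$z_H\xrightarrow{\mathcal D}z\qquad\Longrightarrow\qquad\mathbb E\,e^{iu\nu^H(F_H)}\to\mathbb E\,e^z.\tag{8}$$

(i) Take $F_H=g_H$, where $g_H\to g$ in $L^1(\mu)$. Then

$$|H(e^{iug_H/H}-1)-iug|\le|u|\,|g_H-g|+|H(e^{iug/H}-1)-iug|.$$

The last term tends to zero pointwise and is at most $2|ug|$, so the left side tends to zero in $L^1(\mu)$. Tracking gives $z_H\xrightarrow{P}iu\mu(g)$. By (8), $\nu^H(g_H)$ converges to the constant $\mu(g)$ in distribution, and hence in probability.

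(ii) Take $F_H=H^{1/2}f$. Then

$$z_H=iuH^{1/2}\mu^H(f)+\mu^H(h_H),\qquad h_H=H\big(e^{iuf/\sqrt H}-1-iuf/\sqrt H\big).$$

Since $h_H\to-u^2f^2/2$ pointwise and $|h_H|\le u^2f^2/2$, the convergence also holds in $L^1(\mu)$. Tracking and Slutsky's lemma give $z_H\xrightarrow{\mathcal D}iuZ-u^2\mu(f^2)/2$, where $Z\sim\mathcal N(0,V)$. The limit in (8) is then $\exp[-u^2\{V+\mu(f^2)\}/2]$. $\square$

We now prove the theorem. By the Cramér–Wold device we may take $d=1$. We show by induction on $t$ that $\pi_t^H$ tracks $\pi_t$ and that (5) holds whenever $V_t(\varphi)<\infty$. Fix such a $\varphi$ and let $\psi$ be as in (4), so that both terms of (4) are finite.

*Mutation.* Let $t\ge1$, and condition on everything that precedes the selection step of iteration $t-1$. The points $\theta_t^{(j,H)}$ are then independent with common law $\mu^H=\pi_{t-1}^Hk_t$. The map $g\mapsto k_tg$ is a contraction from $L^1(\tilde\pi_t)$ to $L^1(\pi_{t-1})$. The inductive hypothesis therefore shows that $\mu^H$ tracks $\tilde\pi_t$, and also that

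$$H^{1/2}\mu^H(\psi)=H^{1/2}\pi_{t-1}^H(k_t\psi)\xrightarrow{\mathcal D}\mathcal N\{0,V_{t-1}(k_t\psi)\}.$$

For $t=0$ both facts hold trivially, with $\mu^H=\tilde\pi_0$ and variance zero. In either case, Lemma A.1 and (4) show that $\tilde\pi_t^H$ tracks $\tilde\pi_t$ and that

$$H^{1/2}\tilde\pi_t^H(\psi)\xrightarrow{\mathcal D}\mathcal N\{0,V_t(\varphi)\}.$$

*Correction.* Tracking gives $\tilde\pi_t^H(v_t)\xrightarrow{P}1$. So, with probability tending to one, the weights do not all vanish, and

$$\pi_t^H(g_H)=\frac{\tilde\pi_t^H(v_tg_H)}{\tilde\pi_t^H(v_t)},\qquad H^{1/2}\{\pi_t^H(\varphi)-\pi_t(\varphi)\}=\frac{H^{1/2}\tilde\pi_t^H(\psi)}{\tilde\pi_t^H(v_t)}.$$

If $g_H\to g$ in $L^1(\pi_t)$, then $v_tg_H\to v_tg$ in $L^1(\tilde\pi_t)$. The first identity thus shows that $\pi_t^H$ tracks $\pi_t$. The second gives (5) by Slutsky's lemma, and the induction is complete.

*Selection.* If $\widehat V_t(\varphi)<\infty$, then (5) holds and $f=\varphi-\pi_t(\varphi)\in L^2(\pi_t)$. Lemma A.1(ii) with $\mu^H=\pi_t^H$ gives (6). $\square$

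**A.2. Proof of Theorem 2.** Under residual resampling, the new points at each step are conditionally independent but no longer identically distributed. The power in Lemma A.1 becomes a product. We compare it factor by factor with a Gaussian characteristic function, as in the usual Fourier proof of Lindeberg's theorem, and tracking again disposes of the remainder.

LEMMA A.2 (Sampling, unequal laws). *Let $\nu^H$ be the empirical measure of $H$ points which, given a sigma-field $\mathcal F_H$, are independent with laws $P_1,\ldots,P_H$. Suppose that $\mu^H=H^{-1}\sum_jP_j$ tracks $\mu$. Then:*

(i) *$\nu^H$ tracks $\mu$.*

(ii) *Let $f\in L^2(\mu)$ be real. If $H^{1/2}\mu^H(f)\xrightarrow{\mathcal D}\mathcal N(0,V)$ and $\sigma_H^2=H^{-1}\sum_j\operatorname{Var}_{P_j}(f)$ converges in probability to a constant $\sigma^2$, then $H^{1/2}\nu^H(f)\xrightarrow{\mathcal D}\mathcal N(0,V+\sigma^2)$.*

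PROOF. For $p=1,2$, put $\omega_p(x)=\min(|x|^p,|x|^{p+1})$. Let $Y$ be a real random variable with $a=(\mathbb E|Y|^p)^{1/p}<\infty$. Let $G$ be the constant $\mathbb EY$ if $p=1$, and a Gaussian variable with the mean and variance of $Y$ if $p=2$. We claim that

$$|\mathbb Ee^{iY}-\mathbb Ee^{iG}|\le10\,\mathbb E\,\omega_p(Y).\tag{9}$$

The function $e^{ix}$ differs from its Taylor polynomial of degree $p$ by at most $2\omega_p(x)$, and the first $p$ moments of $Y$ and $G$ agree. So the left side is at most $2\mathbb E\omega_p(Y)+2\mathbb E\omega_p(G)$. Next, $\mathbb E|G|^p\le a^p$ and $\mathbb E|G|^{p+1}\le2a^{p+1}$ (for $p=2$, use $\mathbb EG^4\le3a^4$ and Cauchy–Schwarz). Hence $\mathbb E\omega_p(G)\le2\omega_p(a)$. Finally, the identity $|x|^{2p}=\omega_p(x)\max(|x|^p,|x|^{p-1})$ and Cauchy–Schwarz give

$$a^{2p}\le(a^p+a^{p-1})\,\mathbb E\omega_p(Y).$$

Thus $\omega_p(a)\le2\mathbb E\omega_p(Y)$, which proves (9).

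Let $g_H\to g$ in $L^1(\mu)$ be real. Apply (9) under each $P_j$, and use $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$ for numbers in the unit disk. This gives

$$\big|\mathbb E\{e^{iu\nu^H(g_H)}\mid\mathcal F_H\}-e^{iu\mu^H(g_H)}\big|\le10\,\mu^H\{H\omega_1(ug_H/H)\},$$

$$\big|\mathbb E\{e^{iu\sqrt H\nu^H(f)}\mid\mathcal F_H\}-e^{iu\sqrt H\mu^H(f)-u^2\sigma_H^2/2}\big|\le10\,\mu^H\{H\omega_2(uf/\sqrt H)\}.$$

Since $\omega_1$ is 2-Lipschitz, the two integrands on the right are at most

$$2|u|\,|g_H-g|+\min(|ug|,u^2g^2/H)\qquad\text{and}\qquad\min(u^2f^2,|uf|^3/\sqrt H),$$

respectively. Both tend to zero in $L^1(\mu)$. By tracking, the left sides tend to zero in probability. They are bounded by 2, so taking expectations yields (i) and (ii). $\square$

Take $d=1$ again. The inductive hypothesis is now that $\hat\pi_{t-1}^H$ tracks $\pi_{t-1}$, and that (6) holds at time $t-1$ with variance $\widehat V^r_{t-1}$ whenever $\widehat V_{t-1}$ is finite.

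*Mutation and correction.* Let $V_t(\varphi)<\infty$ and let $\psi$ be as in (4). Then $\psi\in L^2(\tilde\pi_t)$ and, for $t\ge1$, $\widehat V_{t-1}(k_t\psi)<\infty$. Apply Lemma A.2 with $f=\psi$ and $P_j=k_t(\hat\theta_{t-1}^{(j,H)},\cdot)$. As before, $\mu^H=\hat\pi_{t-1}^Hk_t$ tracks $\tilde\pi_t$, and

$$H^{1/2}\mu^H(\psi)\xrightarrow{\mathcal D}\mathcal N\{0,\widehat V^r_{t-1}(k_t\psi)\},\qquad\sigma_H^2=\hat\pi_{t-1}^H\{\operatorname{Var}_{k_t}(\psi)\}\xrightarrow{P}\pi_{t-1}\{\operatorname{Var}_{k_t}(\psi)\}.$$

For $t=0$, take $P_j=\tilde\pi_0$ instead. Hence $\tilde\pi_t^H$ tracks $\tilde\pi_t$ and $H^{1/2}\tilde\pi_t^H(\psi)\xrightarrow{\mathcal D}\mathcal N\{0,V_t^r(\varphi)\}$. The correction argument of Section A.1 applies unchanged. It shows that $\pi_t^H$ tracks $\pi_t$ and that (5) holds with variance $V_t^r(\varphi)$.

*Selection.* We may disregard the event that all weights vanish. Put

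$$s_H=1/\tilde\pi_t^H(v_t),\qquad\lambda^H(g)=\tilde\pi_t^H\{r(s_Hv_t)g\},$$

so that $H\rho_j=s_Hv_t(\theta_t^{(j,H)})$. Given the weighted points, the selected points are independent. Of these, $H\lambda^H(1)$ have law $\lambda^H/\lambda^H(1)$, and the others have Dirac laws. The average of all these laws is $\pi_t^H$, so $\hat\pi_t^H$ tracks $\pi_t$ by Lemma A.2(i).

If $\widehat V_t(\varphi)<\infty$, then $f=\varphi-\pi_t(\varphi)\in L^2(\pi_t)$, and

$$\sigma_H^2=\lambda^H(f^2)-\lambda^H(f)^2/\lambda^H(1),\tag{10}$$

read as zero if $\lambda^H(1)=0$. Condition (7) and $\tilde\pi_t(v_t)=1$ give $\lambda_t(1)>0$. Also $R_t(f)=R_t(\varphi)$. By Lemma A.2(ii), it only remains to show that $\lambda^H(g)\xrightarrow{P}\lambda_t(g)$ for every $g\in L^1(\pi_t)$.

Since $s_H\xrightarrow{P}1$, there are nonrandom $\varepsilon_H\in(0,1]$ tending to zero such that $\mathbb P(|s_H-1|\le\varepsilon_H)\to1$. Let $A_H$ be the set where $v_t$ lies within $\varepsilon_Hv_t$ of a positive integer. When $|s_H-1|\le\varepsilon_H$,

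$$|r(s_Hv_t)-r(v_t)|\le(\varepsilon_H+2\cdot\mathbf 1_{A_H})\,v_t.$$

Indeed, the two integer parts agree outside $A_H$, and $v_t\ge1/2$ on $A_H$. By (7), $\mathbf 1_{A_H}\to0$ $\tilde\pi_t$-almost everywhere, so $(\varepsilon_H+2\cdot\mathbf 1_{A_H})v_t|g|\to0$ in $L^1(\tilde\pi_t)$. Tracking now gives both

$$\lambda^H(g)-\tilde\pi_t^H\{r(v_t)g\}\xrightarrow{P}0\qquad\text{and}\qquad\tilde\pi_t^H\{r(v_t)g\}\xrightarrow{P}\lambda_t(g).\qquad\square$$

**A.3. Failure of Theorem 2 without condition (7).** Let $\tilde\pi_0$ be uniform on $(0,3)$, and let $v_0$ equal $1/2$, $1$ and $3/2$ on the three successive unit intervals. Let $\varphi$ be the indicator of the middle interval. Then $R_0(\varphi)=0$, so $\widehat V_0^r(\varphi)=V_0(\varphi)$.

At $t=0$, write the left side of (6) as $S_H+T_H$, where $S_H$ is the left side of (5). Given the weighted points, $T_H$ is $H^{-1/2}$ times a sum of at most $H$ independent, centered, bounded variables, and its variance is (10). Since $s_H\le2$, $|S_H|$ is at most twice the modulus of a normalized sum of the same kind. Both $S_H$ and $T_H$ therefore have bounded fourth moments. In particular, $\mathbb ES_H^2\to V_0(\varphi)$.

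The event $\{s_H<1\}$ has probability tending to $1/2$. On it, the three values of $r(s_Hv_0)$ approach $1/2$, $1$ and $1/2$, so $\sigma_H^2$ approaches $1/3-(1/9)/(2/3)=1/6$ in probability. Off it, $\sigma_H^2$ approaches zero. Hence

$$\mathbb E(S_H+T_H)^2=\mathbb ES_H^2+\mathbb E\sigma_H^2\to V_0(\varphi)+1/12.$$

The squares are uniformly integrable, so $S_H+T_H$ cannot converge in distribution to $\mathcal N\{0,V_0(\varphi)\}$.
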